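\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\bar{\mathbb Q}_\ell}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\Prim}{\mathrm P}
\newcommand{\PPP}{\mathcal P}
\newcommand{\ZZZ}{\mathcal Z}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[The improved Weil bound for Artin-Schreier curves]{A short proof of the improved Weil bound for Artin-Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rojas-Le\'on and Wan saved a factor $\sqrt q$ in the Weil bound for the number of ${\mathbb F}_{q^r}$-points of the curve $y^q-y=f(x)$. We prove their theorem, with weaker hypotheses and a constant no larger than theirs, by deforming the hypersurface $f(x_1)+\cdots+f(x_r)=0$ to a Fermat hypersurface. The argument needs no Fourier transform, no Swan conductors, and no case of the Riemann hypothesis beyond the absolute value of Jacobi sums.
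\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k={\mathbb F}_q$ has characteristic $p$, and $k_r={\mathbb F}_{q^r}$. Given $f\in k[x]$ of degree $d>1$ prime to $p$, write $N_r(f)$ for the number of solutions in $k_r^2$ of
$$y^q-y=f(x).$$
Weil's theorem gives $|N_r(f)-q^r|\leq (d-1)(q-1)q^{r/2}$. Rojas-Le\'on and Wan \cite{RW} found that for fixed $d$ and $r$ this is usually too large by a factor $\sqrt q$. The purpose of this note is to give a simpler proof of their result, in the following form.

\begin{thm}\label{main}
Let $r\geq 1$, and assume one of the following:
\begin{enumerate}
\item the hypersurface $f(x_1)+\cdots+f(x_r)=0$ in $\AAA^r_k$ is non-singular;
\item $p>2$, $r$ is odd and $f'$ is square-free.
\end{enumerate}
Then
$$|N_r(f)-q^r|\leq B_r(d-1)\,q^{\frac{r+1}{2}},
\quad\text{where}\quad
B_r(b)=\sum_{\substack{0\leq a\leq r\\ a\text{ even}}}\binom{b-1+r-a}{r-a}\binom{b}{a}.$$
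\end{thm}

In \cite[Theorem 1.1]{RW} it is assumed in both cases that $p>2$ and $f'$ is square-free, and the constant is
$$C_{d,r}=\sum_{a=0}^r|a-1|\binom{d-2+r-a}{r-a}\binom{d-1}{a}.$$
As $|a-1|\geq 1$ for even $a$, we have $B_r(d-1)\leq C_{d,r}$, so that theorem follows in full. The two constants agree for $r=1$ and $r=2$, where they are $d-1$ and $(d-1)^2$. For $r=3$ we get $(d-1)(2d^2-4d+3)/3$ in place of $(d-1)(d^2-3d+3)$.

Here is the method. The number $N_r(f)/q$ counts the points of the hypersurface $\sum f(x_i)=0$ fixed by Frobenius composed with an $r$-cycle. We join this hypersurface to $\sum x_i^d=1$ by a family on which the symmetric group $S_r$ acts. Under our hypotheses it is either smooth or of even dimension with ordinary double points, and in both cases its cohomology embeds in that of the Fermat hypersurface. Everything is then read off from the Fermat fibre. Its Jacobi sums give the exponent of $q$, and the way $S_r$ permutes its character lines gives the constant.

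The proof in \cite{RW} identifies a sheaf of exponential sums with an $\ell$-adic Fourier transform, finds its local monodromy by Laumon's stationary phase principle, and applies the Grothendieck-Ogg-Shafarevich formula and the main theorem of \cite{WeilII} to the terms of an Adams operation. None of these four tools is used here. Beyond the basic formalism of \'etale cohomology we quote two classical facts: the cohomology of the Fermat hypersurface, and the vanishing cycles of ordinary double points in even dimension. We do not treat the refinements by global monodromy in \cite[Section 4]{RW}.

{\bf Remarks}. The closest earlier argument is that of Rojas-Le\'on \cite[Section 2]{RL1}, who passed to the same hypersurface by Weil descent and applied Deligne's bound. It allows $f\in k_r[x]$, but it covers only case (1) and gives the constant $(d-1)^r$, so it does not recover the theorem of \cite{RW}. The exterior powers of the standard representation in Lemma \ref{cycle} were used for such sums by Rojas-Le\'on in \cite{RL2}, within a general theory based on convolution and Fourier transform. Our $B_r(b)$ is the total rank of the decomposition of the Adams operation in \cite[Section 3]{RL2}, and we claim no novelty for the constant. The same representations appear in Sawin's work on short intervals \cite{Sa}, where the identity is credited to Matei.

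Counting points on a singular variety by smoothing it is the method of Katz's appendix to \cite{Ho}. Vanishing cycles of symmetric hypersurfaces with double points have been used for Kloosterman moments by Fres\'an, Sabbah and Yu \cite{FSY}, and for Airy moments (the case $f=x^3/3-x$) by Chuang \cite{Ch}. Proposition \ref{weights} is Katz's deformation argument \cite{Ka}, based on Deligne's version of Rankin's method, with one singular fibre allowed. What we add is the observation that a single family yields at once the vanishing of cohomology, the weights and the constant.

\section{Cohomology of a family through the Fermat hypersurface}

Choose a prime $\ell\neq p$ and identify $\QQ$ with $\CC$. Cohomology is taken over the algebraic closure, with coefficients in $\QQ$ unless a sheaf is indicated, and $F$ is the geometric Frobenius. On a hypersurface $Z\subset\PP^{m+1}$ of degree $d$, the powers $1,h,\ldots,h^m$ of the hyperplane class are non-zero, because $h^m$ has degree $d$. Let $\Prim^*(Z)$ be the quotient of $\HH^*(Z)$ by their span. We use the following standard results.

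\medskip
{\bf (A) Trace formula} \cite[Rapport]{SGA45}. For a constructible $\QQ$-sheaf ${\mathcal F}$ on a curve $U$ over $k$,
$$\prod_{u\in|U|}\det(1-T^{\deg u}F_u|{\mathcal F}_u)^{-1}=\prod_{i=0}^2\det(1-TF|\HH^i_c(U,{\mathcal F}))^{(-1)^{i+1}},$$
where $|U|$ is the set of closed points. Also, the number of rational points of a projective $k$-scheme is the alternating trace of $F$ on its cohomology. Suppose that $Z$ is defined over $k$ and $\Prim^i(Z)=0$ for $i\neq m$. If a permutation $\tau$ of the coordinates preserves $Z$, then $\tau F$ is the Frobenius of a twisted form of $Z$, so its number of fixed points is
\begin{equation}\label{trace}
\#Z^{\tau F}=1+q+\cdots+q^m+(-1)^m\Tr(\tau F|\Prim^m(Z)).
\end{equation}

\medskip
{\bf (B) Fermat hypersurfaces} (\cite{We}, \cite[Section 7]{Hodge}). Let $Z$ be defined by $\pm x_0^d+x_1^d+\cdots+x_{m+1}^d=0$, with $m\geq 0$. Then $\Prim^i(Z)=0$ for $i\neq m$. Under the group $\mu_d^{m+2}$ scaling the coordinates, $\Prim^m(Z)$ is the sum, with multiplicity one, of the characters $(a_0,\ldots,a_{m+1})\in(\ZZ/d)^{m+2}$ with all $a_i\neq0$ and $\sum a_i=0$. The eigenvalues of $F$ on $\Prim^m(Z)$ have absolute value $q^{m/2}$, since over a finite extension they are given by Jacobi sums.

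\medskip
{\bf (C) Specialization} (\cite[XV, Section 3]{SGA7}; see \cite[Section 4]{WeilI} for a summary in the case of one double point). Let $\pi:\ZZZ\to U$ be a proper flat map of relative dimension $m$ from a smooth variety to a smooth curve, with smooth geometric generic fibre $Z_{\bar\eta}$. Where $\pi$ has smooth fibres, the sheaves $\mathrm R^i\pi_*\QQ$ are lisse and the specialization maps $\HH^i(Z_u)\to\HH^i(Z_{\bar\eta})$ are bijective. Suppose that $p>2$, that $m>0$ is even, and that the singularities of $Z_u$ are $e$ ordinary double points. Then specialization is bijective for $i\neq m,m+1$ and, ignoring Tate twists, there is an exact sequence
$$0\to\HH^m(Z_u)\to\HH^m(Z_{\bar\eta})\xrightarrow{\ \phi\ }\QQ^{\,e}\to\HH^{m+1}(Z_u)\to\HH^{m+1}(Z_{\bar\eta})\to0.$$
Here $\phi$ is the intersection pairing with the vanishing cycles $\delta_1,\ldots,\delta_e\in\HH^m(Z_{\bar\eta})$, which are pairwise orthogonal and satisfy $(\delta_j,\delta_j)=\pm2$.

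\begin{defn}
Let $U\subseteq\AAA^1_k$ be an open set containing $0$ and $1$. A family $\pi:\ZZZ\to U$ of hypersurfaces of degree $d$ in $\PP^{m+1}$, with smooth total space, is \emph{admissible} if $Z_1$ is a Fermat hypersurface as in {\rm(B)}, $Z_u$ is smooth for $u\neq0$, and either $Z_0$ is smooth, or $p>2$, $m>0$ is even and $Z_0$ has only ordinary double points.
\end{defn}

\begin{prop}\label{embedding}
In an admissible family, $\Prim^i(Z_u)=0$ for $i\neq m$ and $\Prim^m(Z_u)\to\Prim^m(Z_{\bar\eta})$ is injective, for every $u\in U(\bar k)$. Moreover, there is an injection $\Prim^m(Z_0)\hookrightarrow\Prim^m(Z_1)$ commuting with all permutations of the coordinates that preserve the family.
\end{prop}

\begin{proof}
In (C), the vectors $\phi(\delta_j)$ form a basis of $\QQ^{\,e}$. So $\phi$ is onto, and specialization is injective in degree $m+1$ as well as in all other degrees. It sends $h^j$ to $h^j$, and therefore induces injections $\Prim^i(Z_u)\to\Prim^i(Z_{\bar\eta})$ for all $i$ and $u$. These commute with the automorphisms of $\ZZZ$ over $U$, and are bijective for $u=1$. Finally, $\Prim^i(Z_1)=0$ for $i\neq m$ by (B).
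\end{proof}

The next statement is a special case of \cite[3.3.4]{WeilII}, but the family gives a direct proof.

\begin{prop}\label{weights}
In an admissible family, every eigenvalue $\alpha$ of $F$ on $\Prim^m(Z_0)$ satisfies $|\alpha|\leq q^{m/2}$.
\end{prop}

\begin{proof}
Let $\PPP$ be the quotient of $\mathrm R^m\pi_*\QQ$ by the image of the constant sheaf $\HH^m(\PP^{m+1})$. Its stalks are the $\Prim^m(Z_u)$, and it is lisse away from $0$. For an even integer $s>0$, the $L$-function of $\PPP^{\otimes s}$ is
$$L(T)=\prod_{u\in|U|}\exp\Big(\sum_{j\geq1}\Tr(F_u^j|\PPP_u)^s\,\frac{T^{j\deg u}}{j}\Big).$$
The traces are integers, by (\ref{trace}) with $\tau=1$ over the finite extensions of $k$. Thus each Euler factor is a power series with constant term $1$ and non-negative coefficients, and is bounded coefficientwise by $L(T)$.

By Proposition \ref{embedding}, $\PPP^{\otimes s}$ has no non-zero section with finite support, so $\HH^0_c(U,\PPP^{\otimes s})=0$. The group $\HH^2_c(U,\PPP^{\otimes s})$ does not change if we remove $0$ from $U$. It is therefore the space of coinvariants of $\Prim^m(Z_1)^{\otimes s}(-1)$ under the geometric fundamental group of $U-\{0\}$, and by (B) its Frobenius eigenvalues have absolute value $q^{sm/2+1}$. By (A), $L(T)$ converges for $|T|<q^{-sm/2-1}$, and hence so does its Euler factor at $0$. That factor is $\det(1-TF|\Prim^m(Z_0)^{\otimes s})^{-1}$, which has $\alpha^s$ as a reciprocal pole. So $|\alpha|^s\leq q^{sm/2+1}$, and we let $s\to\infty$.
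\end{proof}

\section{The action of the symmetric group}

For $\tau\in S_r$, let $c(\tau)$ be its number of cycles, including those of length one. The constant in Theorem \ref{main} comes from the following piece of linear algebra.

\begin{lem}\label{cycle}
Let $b$ be a positive integer, and let $V\subseteq W$ be finite-dimensional complex representations of $S_r$ with $|\Tr(\tau|W)|\leq b^{c(\tau)}$ for all $\tau$. Let $F$ be an endomorphism of $V$ commuting with $S_r$, whose eigenvalues have absolute value at most $R$. Then $|\Tr(\sigma F|V)|\leq B_r(b)R$ for every $r$-cycle $\sigma$.
\end{lem}

\begin{proof}
Let $E\subset\CC^r$ be the standard representation, of dimension $r-1$. If $\tau$ has cycle lengths $l_1,\ldots,l_c$, then
$$\det(1-t\tau|E)=(1-t^{l_1})\cdots(1-t^{l_c})/(1-t).$$
At $t=1$ this equals $r$ on the $(r-1)!$ conjugates of $\sigma$, and $0$ on all other permutations. Hence
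$$\Tr(\sigma F|V)=\frac1{r!}\sum_{\tau}\det(1-\tau|E)\Tr(\tau F|V)=\sum_j(-1)^j\Tr\big(F|(V\otimes\wedge^jE)^{S_r}\big).$$
The total dimension of the spaces on the right is at most
$$\sum_j\dim(W\otimes\wedge^jE)^{S_r}=\frac1{r!}\sum_\tau\det(1+\tau|E)\Tr(\tau|W)\leq\frac1{2\cdot r!}\sum_\tau\prod_{i=1}^{c(\tau)}b\big(1-(-1)^{l_i}\big).$$
By the exponential formula for permutations, the last expression is half the coefficient of $z^r$ in
$$\exp\Big(b\sum_{l\geq1}\big(1-(-1)^l\big)\frac{z^l}{l}\Big)=\frac{(1+z)^b}{(1-z)^b}.$$
This coefficient is $\sum_a\binom{b-1+r-a}{r-a}\binom ba$. The even and the odd $a$ contribute equally, since $(1-z)^b/(1-z)^b=1$. So half of it is $B_r(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $z\in k_r$, the equation $y^q-y=z$ has $q$ solutions in $k_r$ if $z$ has trace zero over $k$, and none otherwise. Therefore
\begin{equation}\label{count}
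N_r(f)=q\cdot\#\{x\in k_r: f(x)+f(x^q)+\cdots+f(x^{q^{r-1}})=0\}.
\end{equation}
For $r=1$ this lies between $0$ and $dq$, which gives the theorem. Let $r\geq2$. Multiplying $f$ by an element of $k^\times$ changes neither (\ref{count}) nor the hypotheses, so we take $f$ monic.

Let $X_u\subset\PP^r$ be the projective closure of
\begin{equation}\label{family}
(1-u^2)\sum_{i=1}^rf(x_i)+u^2\sum_{i=1}^rx_i^d-u=0.
\end{equation}
The group $S_r$ preserves this family, and $X_1$ is a Fermat hypersurface. Every $X_u$ meets the hyperplane at infinity in the smooth Fermat hypersurface $D:\sum x_i^d=0$, and so is smooth along $D$. In case (1), $X_0$ is thus smooth. In case (2), the coordinates of a singular point of $X_0$ are simple roots of $f'$, so the Hessian $\mathrm{diag}(f''(x_i))$ is invertible and the point is an ordinary double point. The total space is smooth there, because the left side of (\ref{family}) has $u$-derivative $-1$ at $u=0$. So the family is admissible over the open set $U$ consisting of $0$ and all $u$ with $X_u$ smooth.

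Put
$$V=\Prim^{r-1}(X_0)\oplus\Prim^{r-2}(D),\qquad W=\Prim^{r-1}(X_1)\oplus\Prim^{r-2}(D).$$
For the $r$-cycle $\sigma(x_1,\ldots,x_r)=(x_r,x_1,\ldots,x_{r-1})$, the fixed points of $\sigma F$ on $\AAA^r$ are the points $(x,x^q,\ldots,x^{q^{r-1}})$ with $x\in k_r$. By Proposition \ref{embedding} and (B), formula (\ref{trace}) applies to $X_0$ and to $D$, and (\ref{count}) becomes
$$N_r(f)=q\,(\#X_0^{\sigma F}-\#D^{\sigma F})=q^r+(-1)^{r-1}q\,\Tr(\sigma F|V).$$

By Proposition \ref{embedding}, $V$ embeds in $W$ as a representation of $S_r$. By Proposition \ref{weights} and (B), the eigenvalues of $F$ on $V$ have absolute value at most $q^{(r-1)/2}$. By (B) again, $W$ splits under $\mu_d^r$ into one line for each character $(a_1,\ldots,a_r)$ with all $a_i\neq0$: those with $\sum a_i\neq0$ come from $X_1$, and the others from $D$. An element $\tau\in S_r$ permutes these lines by permuting the $a_i$. It preserves $(d-1)^{c(\tau)}$ of them and acts on each of those by a root of unity, so $|\Tr(\tau|W)|\leq(d-1)^{c(\tau)}$. Lemma \ref{cycle} now gives $|\Tr(\sigma F|V)|\leq B_r(d-1)q^{(r-1)/2}$, as required.
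\end{proof}

\section{Extension to Artin-Schreier hypersurfaces}

The same argument gives the estimate in several variables of \cite[Section 5]{RW}, without the assumption made there that the critical values are distinct. Let $n\geq2$, and let $f\in k[x_1,\ldots,x_n]$ have degree $d>1$ prime to $p$ and a leading form that defines a smooth projective hypersurface. Write $N_r(f)$ for the number of solutions of $y^q-y=f(x)$ in $k_r^{n+1}$, and put $g=\sum_{i=1}^rf(x_{i1},\ldots,x_{in})$.

\begin{cor}
Suppose either that the hypersurface $g=0$ in $\AAA^{nr}_k$ is non-singular, or that $p>2$, $nr$ is odd and the Hessian of $f$ is invertible at every critical point of $f$ over $\bar k$. Then
$$|N_r(f)-q^{nr}|\leq B_r\big((d-1)^n\big)\,q^{\frac{nr+1}{2}}.$$
\end{cor}

\begin{proof}
Define $X_u\subset\PP^{nr}$ by homogenizing $(1-u^2)g+u^2\sum x_{ij}^d-u$ in degree $d$, and let $D_u$ be its section at infinity. The group $S_r$ acts by permuting the $r$ blocks of variables. Since $p\nmid d$, a form of degree $d$ defines a smooth hypersurface exactly when its partial derivatives have no common zero other than the origin. This property passes from the leading form of $f$ to that of $g$, so $D_0$ is smooth. In the second case the Hessian of $g$ at a critical point is block diagonal with invertible blocks. As before, it follows that $(X_u)$ and $(D_u)$ are both admissible once finitely many $u\neq0,1$ are removed.

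Let $V$ and $W$ be the spaces $\Prim^{nr-1}(X_u)\oplus\Prim^{nr-2}(D_u)$ for $u=0$ and $u=1$ respectively. The count of the previous section gives
$$N_r(f)=q^{nr}+(-1)^{nr-1}q\,\Tr(\sigma F|V).$$
By Propositions \ref{embedding} and \ref{weights}, applied to both families, $V$ embeds equivariantly in $W$, and the eigenvalues of $F$ on $V$ have absolute value at most $q^{(nr-1)/2}$. The character lines of $W$ are indexed by the $r\times n$ matrices with non-zero entries in $\ZZ/d$, and $S_r$ permutes the rows. Hence Lemma \ref{cycle} applies with $b=(d-1)^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} P.-H. Chuang, \emph{On the generalized arithmetic Picard-Lefschetz formula}, arXiv:2607.05757.

\bibitem{WeilI} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{SGA45} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

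\bibitem{WeilII} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{Hodge} P. Deligne, \emph{Hodge cycles on abelian varieties} (notes by J. S. Milne), in Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{FSY} J. Fres\'an, C. Sabbah and J.-D. Yu, \emph{Hodge theory of Kloosterman connections}, Duke Math. J. 171 (2022), 1649--1747.

\bibitem{Ho} C. Hooley, \emph{On the number of points on a complete intersection over a finite field}, with an appendix by N. Katz, J. Number Theory 38 (1991), 338--358.

\bibitem{Ka} N. Katz, \emph{A note on Riemann hypothesis for curves and hypersurfaces over finite fields}, Int. Math. Res. Not. 2015, no. 9, 2328--2341.

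\bibitem{RL1} A. Rojas-Le\'on, \emph{On the number of rational points on curves over finite fields with many automorphisms}, Finite Fields Appl. 19 (2013), 1--15; arXiv:1005.4078.

\bibitem{RL2} A. Rojas-Le\'on, \emph{Rationality of trace and norm $L$-functions}, Duke Math. J. 161 (2012), 1751--1795; arXiv:1007.5324.

\bibitem{RW} A. Rojas-Le\'on and D. Wan, \emph{Improvements of the Weil bound for Artin-Schreier curves}, Math. Ann. 351 (2011), 417--442; arXiv:1004.2224.

\bibitem{Sa} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. 170 (2021), 997--1026; arXiv:1809.05137.

\bibitem{We} A. Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. 55 (1949), 497--508.

\end{thebibliography}

\end{document}
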